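\documentclass[twocolumn,aps,pra]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\nth}{\overline{n}_{th}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{\zeta}}

\begin{document}

\title{Fastest decay process of a quantum open system at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a state of given energy can decay when harmonic
oscillators are damped by thermal boson baths. From the Heisenberg solution
we construct a random non-Hermitian effective Hamiltonian that is valid at
all times. It gives the smallest survival probability of $M$ oscillators with
mean excitation number $E$ to within a factor linear in $E$, uniformly in
$M$, time, temperature and spectral density. In an explicit range we find the
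minimum exactly. For one damped oscillator, Fock states are asymptotically
the fastest to decay at every temperature, and heating lowers their decay
exponent per quantum. For many oscillators the optimal exponent is obtained
in closed form. Entanglement with a reference system increases this exponent
only after the dynamics has become entanglement breaking, and at that time
the exponent of pure states has a kink.
\end{abstract}

\maketitle

\section{Introduction}

Every quantum system exchanges energy with its surroundings, and the state in
which it was prepared is gradually lost~\cite{Breuer02}. This decay process
can be described by a system-bath model or by an effective Hamiltonian, two
descriptions that Yu and Sun connected for the damped
oscillator~\cite{Yu94}. The decay of coherent states and Fock states has long
been understood~\cite{Walls85,Lu89}. Xiao and Gao~\cite{Xiao12} approached
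the finite-temperature problem through the Heisenberg equation. They proposed
a short-time effective Hamiltonian and concluded from these two families of
states that heating speeds up the decay. The exact survival probabilities of
both families in a Markovian bath are given in Ref.~\cite{Marian21}.

For a quantum memory or a transmission line, what matters is the worst state
of a given energy. Quantum speed
limits~\cite{Campo13,Becker21,Marian21} bound the loss of survival
probability, but they become void once the bound exceeds one. The true worst
case is the energy-constrained channel fidelity~\cite{Sharma18} with the
identity. Nair computed it at zero temperature~\cite{Nair18}, and Nair, Tham
and Gu computed it for quantum-limited amplifiers~\cite{Nair22}. For noise
without damping, Sharma, Sanders and Wilde reduced it to a quadratic program
and solved this for weak noise~\cite{Sharma22}. Mishra, Oskouei and Wilde
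solved it at low energy for one and two modes, and left higher energies
open~\cite{Mishra23}. We know of no solution that includes both damping and
thermal noise.

Here we treat arbitrary states of any number of oscillators, at any time and
temperature. The main results are the two-sided bounds
(\ref{eq:mainF}) and (\ref{eq:mainS}), which hold with and without a
reference system. They lead to the exact decay exponents (\ref{eq:rate}).
We also obtain the exact minimum in the range (\ref{eq:range}), and its exact
high-energy behavior with damping, Eq.~(\ref{eq:Fock}), and without damping,
Eq.~(\ref{eq:additive}).

Section II sets up the model and the two minimization problems. Section III
recalls the zero-temperature answer. Section IV contains the
finite-temperature results and their derivations, and Sec.~V concludes.

\section{system-bath model}

Each of $M$ identical oscillators is coupled to a bath of its own, with the
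Hamiltonian ($\hbar=1$)
\begin{equation}
H=\omega_{b}b^{\dag}b+\sum_{\mu}\left(\omega_{\mu}a_{\mu}^{\dag}a_{\mu}
+\xi_{\mu}b^{\dag}a_{\mu}+\xi_{\mu}^{*}ba_{\mu}^{\dag}\right).
\end{equation}
The baths start at inverse temperature $\beta$, uncorrelated with the system.
The Heisenberg equation is linear, so
$b(t)=u(t)b+\sum_{\mu}v_{\mu}(t)a_{\mu}$. We define
\begin{equation}
\eta=|u(t)|^{2},\qquad
N=\sum_{\mu}\frac{|v_{\mu}(t)|^{2}}{e^{\beta\omega_{\mu}}-1}.
\end{equation}
Throughout we work in the frame that rotates with the phase of $u(t)$, so
that free oscillation is not counted as decay. Averaging over the bath gives,
for the normally ordered characteristic function,
\begin{equation}
\chi_{t}(\alpha)=\chi_{0}(\sqrt{\eta}\,\alpha)\,e^{-N|\alpha|^{2}}.
\label{eq:chi}
\end{equation}
In particular, a coherent state becomes a displaced thermal state of purity
$1/(1+2N)$. For $N>0$ it does not stay pure, contrary to
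Ref.~\cite{Xiao12}.

Our results hold for all $0<\eta\le1$ and $N\ge0$, and hence for any spectral
density. By the Markovian case we mean
\begin{equation}
\eta=e^{-\gamma t},\qquad N=\nth\left(1-e^{-\gamma t}\right),
\label{eq:Markov}
\end{equation}
with $\nth=(e^{\beta\omega_{b}}-1)^{-1}$.

Let $G=1+N$, $q=N/G$ and $\lambda=1-\eta/G$. The map (\ref{eq:chi}) is a pure
loss of transmissivity $\eta/G$ followed by a quantum-limited amplifier of
gain $G$~\cite{Caruso06}. Multiplying the Kraus operators of these two
maps~\cite{Ivan11}, we obtain for the $M$ oscillators
$\rho(t)=\sum_{\bk,\bl}K_{\bk\bl}\,\rho\,K_{\bk\bl}^{\dag}$, with
\begin{equation}
K_{\bk\bl}=\sqrt{\frac{q^{|\bk|}\lambda^{|\bl|}}{G^{M}\,\bk!\,\bl!}}\;
(b^{\dag})^{\bk}\,x^{\hat n}\,b^{\bl}.
\label{eq:Kraus}
\end{equation}
Here $\bk$ and $\bl$ are multi-indices, $|\bk|=\sum_{i}k_{i}$, and
$\hat n=\sum_{i}b_{i}^{\dag}b_{i}$. The parameter $x$ and its partner $w$ are
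\begin{equation}
x=\frac{\sqrt{\eta}}{G},\qquad
w=\sqrt{q\lambda}=\frac{\sqrt{N(G-\eta)}}{G}.
\end{equation}
Since $x^{2}=(1-q)(1-\lambda)$, the Cauchy-Schwarz inequality gives
$x+w\le1$, with equality only for $\eta=1$. Moreover,
\begin{equation}
x^{2}-w^{2}=(\eta-N)/G.
\label{eq:EB}
\end{equation}
The map (\ref{eq:chi}) is entanglement breaking if and only if
$N\ge\eta$~\cite{Holevo08}, that is, $w\ge x$. In the Markovian case
\begin{equation}
x=\frac{\sinh\frac{\beta\omega_{b}}{2}}
{\sinh\frac{\beta\omega_{b}+\gamma t}{2}},\qquad
w=\frac{\sinh\frac{\gamma t}{2}}
{\sinh\frac{\beta\omega_{b}+\gamma t}{2}}.
\label{eq:xw}
\end{equation}

Suppose that the oscillators and an isolated reference system start in a
joint pure state. The probability of finding this state again at time $t$
depends only on the initial reduced state $\rho$ of the oscillators, and
equals~\cite{Schumacher96}
\begin{equation}
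P(\rho)=\sum_{\bk,\bl}\left|\Tr\rho K_{\bk\bl}\right|^{2}.
\label{eq:P}
\end{equation}
No reference is needed when $\rho$ is pure. The fastest decay is described by
\begin{equation}
F(E)=\inf_{\rho}P(\rho),\qquad
S(E)=\inf_{\rho\ \mathrm{pure}}P(\rho),
\end{equation}
both taken under the constraint $\Tr\rho\,\hat n\le E$. Clearly
$F(E)\le S(E)$.

\section{zero-temperature decay process}

For $N=0$ we have $w=0$ and $K_{\mathbf{00}}=\eta^{\hat n/2}$. Keeping this
term of Eq.~(\ref{eq:P}) and using Jensen's inequality, we find
\begin{equation}
P(\rho)\ge\left(\Tr\rho\,\eta^{\hat n/2}\right)^{2}\ge\eta^{E}.
\end{equation}
Every state with exactly $n$ excitations attains the bound, so
$F(n)=S(n)=\eta^{n}$ for any $M$. This is Nair's result~\cite{Nair18} at
integer energy.

A single non-Hermitian Hamiltonian is enough here, because the bath never
returns a quantum. At finite temperature the system can lose $j$ quanta and
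regain them, and all values of $j$ must be summed.

\section{finite-temperature decay process}

\subsection{Effective Hamiltonian}

Let $\Pi_{n}$ project on the states with $n$ excitations. The dimension of
this subspace is $D_{n}=\binom{n+M-1}{n}$. Vandermonde's identity gives
\begin{align}
J_{j}&\equiv\frac{1}{\sqrt{D_{j}}}\sum_{|\bk|=j}K_{\bk\bk}
=\frac{w^{j}x^{\hat n-j}}{\sqrt{G^{M}D_{j}}}\binom{\hat n}{j}.
\end{align}
The sum has $D_{j}$ terms. A unitary change of the Kraus operators therefore
turns them into the $J_{j}$, the $K_{\bk\bl}$ with $\bk\ne\bl$, and
combinations $\sum_{|\bk|=j}c_{\bk}K_{\bk\bk}$ with $\sum c_{\bk}=0$.

Let $\zeta$ be the first component of a uniformly distributed unit vector in
$\mathbb{C}^{M}$. For $M=1$ it is a random phase. Its moments are
$\av{\zeta^{j}\zeta^{*k}}=\delta_{jk}/D_{j}$. Putting
\begin{equation}
z=x+w\zeta,\qquad |z|\le1,
\end{equation}
and expanding $z^{\hat n}$ binomially, we obtain
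\[
\sum_{j}J_{j}\rho J_{j}^{\dag}
=G^{-M}\av{z^{\hat n}\rho\,z^{*\hat n}}.
\]
Thus, at all times,
\begin{equation}
\rho(t)=\av{e^{-iH_{\rm eff}t}\rho\,e^{iH_{\rm eff}^{\dag}t}}
+\mathcal{C}(\rho),
\end{equation}
where the completely positive map $\mathcal{C}$ collects the other Kraus
operators, and
\begin{equation}
H_{\rm eff}=\frac{i}{t}\left[\hat n\ln(x+w\zeta)-\frac{M}{2}\ln G\right].
\label{eq:Heff}
\end{equation}

In the Markovian case, for $t\to0$, this Hamiltonian becomes
\begin{align}
H_{\rm eff}={}&-i\gamma\left[\nth+\tfrac12
-\zeta\sqrt{\nth(\nth+1)}\right]\hat n\nonumber\\
&-\tfrac{i}{2}M\gamma\nth.
\end{align}
The Hamiltonian of Ref.~\cite{Xiao12} lacks the temperature dependence of the
coefficient of $\hat n$. The term $\nth\hat n$ restores the known initial
decay rate $\gamma[n+(2n+1)\nth]$ of a Fock state~\cite{Lu89,Marian21}. The
random term does not affect that rate, but it controls the decay of highly
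excited states at finite times.

\subsection{Decay of an arbitrary state}

Let $p_{n}=\Tr\rho\Pi_{n}$. Dropping $\mathcal{C}$ from the survival
probability gives $P(\rho)\ge Q(p)$, where
\begin{equation}
Q(p)=G^{-M}\Big\langle\Big|\sum_{n}p_{n}z^{n}\Big|^{2}\Big\rangle_{\zeta}
=\sum_{n,m}p_{n}p_{m}Q_{nm}.
\end{equation}
This form is positive semidefinite, and its coefficients
\begin{align}
Q_{nm}&=G^{-M}\av{z^{n}z^{*m}}\nonumber\\
&=G^{-M}\sum_{j}\binom{n}{j}\binom{m}{j}
\frac{x^{n+m-2j}w^{2j}}{D_{j}}
\label{eq:Qnm}
\end{align}
lie between $0$ and $1$.

Equality $P=Q$ holds for the state $\rho_{p}=\sum_{n}p_{n}\Pi_{n}/D_{n}$.
Indeed, $\Tr\rho_{p}K_{\bk\bl}=0$ for $\bk\ne\bl$. In addition,
\[
\Tr\frac{\Pi_{n}(b^{\dag})^{\bk}b^{\bk}}{\bk!}
=\sum_{|\mathbf{m}|=n}\prod_{i}\binom{m_{i}}{k_{i}}
=\binom{n+M-1}{|\bk|+M-1}
\]
depends on $\bk$ only through $|\bk|$, so the combinations with
$\sum c_{\bk}=0$ do not contribute either. Hence
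\begin{equation}
F(E)=\inf\Big\{Q(p):\sum_{n}np_{n}\le E\Big\}.
\label{eq:QP}
\end{equation}
For $M=1$ and $\eta=1$ this is the quadratic program of
Ref.~\cite{Sharma22}. The reduction to number-diagonal states by symmetry is
in Ref.~\cite{Sharma18}. Purifications of $\Pi_{n}/D_{n}$ have been used for
other problems in Refs.~\cite{Rahimi19,Pirandola26}.

For real $E\ge0$ define
\begin{equation}
Z(E)=G^{-M}\av{|x+w\zeta|^{2E}}.
\label{eq:Z}
\end{equation}
At integers it is the survival probability of $\Pi_{n}/D_{n}$,
\[
Z(n)=Q_{nn}=G^{-M}x^{2n}\,{}_{2}F_{1}(-n,-n;M;w^{2}/x^{2}).
\]
The function $Z$ is nonincreasing because $|z|\le1$, and $\ln Z$ is convex by
H\"older's inequality. Keeping the diagonal terms of $Q$ and applying
Jensen's inequality twice, we get
\begin{align}
Q(p)&\ge\sum_{n}p_{n}^{2}Z(n)
\ge\exp\sum_{n}p_{n}\ln\left[p_{n}Z(n)\right]\nonumber\\
&\ge Z(E)\exp\sum_{n}p_{n}\ln p_{n}.
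\label{eq:Jensen}
\end{align}
The entropy of a distribution with mean at most $E$ does not exceed that of
the geometric distribution,
\[
\ln(E+1)+E\ln(1+1/E)\le1+\ln(E+1).
\]
We arrive at the first main result,
\begin{equation}
\frac{Z(E)}{e(E+1)}\le F(E)\le Z(\lfloor E\rfloor).
\label{eq:mainF}
\end{equation}
This shows that at integer energy no state can undercut $\Pi_{n}/D_{n}$ by
more than the factor $e(n+1)$. The factor is independent of the number of
oscillators, the time and the bath, whereas $Z$ is in general exponentially
small in both $E$ and $M$.

The linear growth of the factor cannot be avoided. Take $M=1$, and let
$\eta\to0$ and then $N\to\infty$, so that $GQ_{nm}\to\delta_{nm}$. The
distribution $p_{m}\propto(3n+1-m)_{+}$ has mean $n$, and in this limit
\[
\frac{Z(n)}{Q(p)}\to\frac{(3n+1)(3n+2)}{2(2n+1)}\sim\frac{9n}{4}.
\]

\subsection{Decay of a pure state}

Now remove the reference system. Write
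$|\psi\rangle=\sum_{n}\sqrt{p_{n}}|\psi_{n}\rangle$, where $\psi_{n}$ is
normalized and has $n$ excitations. Regard $\psi_{n}$ as a symmetric state of
$n$ particles with $M$ levels each. The reduced density matrix
$\sigma_{n,j}$ of $j$ of these particles acts on a space of dimension
$D_{j}$. Its elements are
\[
\langle\bl|\sigma_{n,j}|\bk\rangle
=\frac{\langle\psi_{n}|(b^{\dag})^{\bk}b^{\bl}|\psi_{n}\rangle}
{\binom{n}{j}\sqrt{\bk!\,\bl!}},\qquad|\bk|=|\bl|=j.
\]
The terms of Eq.~(\ref{eq:P}) with $|\bk|=|\bl|$ conserve $\hat n$, and they
give
\[
P(\psi)\ge\sum_{j}\frac{w^{2j}}{G^{M}}
\Tr\Big[\Big(\sum_{n\ge j}p_{n}x^{n-j}\binom{n}{j}\sigma_{n,j}\Big)^{2}\Big].
\]
For a state with a definite number of excitations the other terms vanish, so
\begin{equation}
P(\psi_{n})=\sum_{j=0}^{n}\binom{n}{j}^{2}
\frac{x^{2n-2j}w^{2j}}{G^{M}}\Tr\sigma_{n,j}^{2}.
\label{eq:purity}
\end{equation}
The cross terms $\Tr\sigma_{n,j}\sigma_{m,j}$ are nonnegative. Therefore
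\begin{equation}
P(\psi)\ge\sum_{n}p_{n}^{2}P(\psi_{n}).
\label{eq:sectors}
\end{equation}

Because $\psi_{n}$ is pure, complementary sets of particles have equal
purities, and
\[
\Tr\sigma_{n,j}^{2}=\Tr\sigma_{n,n-j}^{2}
\ge\max\left\{1/D_{j},\,1/D_{n-j}\right\}.
\]
The same symmetry underlies Rains's weight enumerators~\cite{Rains98}.
Inserting either bound into Eq.~(\ref{eq:purity}) shows that $P(\psi_{n})$ is
at least $Z(n)$ and at least $\tilde Z(n)$, where
\begin{equation}
\tilde Z(E)=G^{-M}\av{|w+x\zeta|^{2E}}.
\end{equation}
The exchange of $x$ and $w$ extends the scaling law $N\to1/N$ that Caves and
W\'odkiewicz found for $\eta=1$~\cite{Caves04}. By Eq.~(\ref{eq:xw}), in the
Markovian case it exchanges $\gamma t$ with $\beta\omega_{b}$.

To see which bound is stronger, note that
\[
|x+w\zeta|^{2}-|w+x\zeta|^{2}=(x^{2}-w^{2})(1-|\zeta|^{2}).
\]
By Eq.~(\ref{eq:EB}), the larger of $Z$ and $\tilde Z$ is, for every $E$,
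\begin{equation}
Z_{*}(E)=\begin{cases}Z(E), & N\le\eta,\\
\tilde Z(E), & N\ge\eta.\end{cases}
\end{equation}
This function is again nonincreasing and log-convex. The steps of
Eq.~(\ref{eq:Jensen}) thus apply to Eq.~(\ref{eq:sectors}), with $Z_{*}$ in
place of $Z$.

For the opposite bound, draw $\psi_{n}$ uniformly from the $n$-excitation
subspace and use the standard calculation of the average
purity~\cite{Lubkin78,Oszmaniec16}. The mean of
$(|\psi_{n}\rangle\langle\psi_{n}|)^{\otimes2}$ is
$\Pi_{n}^{\otimes2}(1+V_{n})/[D_{n}(D_{n}+1)]$, where $V_{j}$ swaps the first
$j$ particles of the two copies. The purity $\Tr\sigma_{n,j}^{2}$ is the
expectation of $V_{j}$. By Schur's lemma, tracing $n-j$ particles out of
$\Pi_{n}$ leaves $(D_{n}/D_{j})\Pi_{j}$. Hence
\[
\Tr\Pi_{n}^{\otimes2}V_{j}=\frac{D_{n}^{2}}{D_{j}},\qquad
\Tr\Pi_{n}^{\otimes2}V_{n}V_{j}=\frac{D_{n}^{2}}{D_{n-j}},
\]
and the mean of Eq.~(\ref{eq:purity}) is
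\[
\frac{D_{n}}{D_{n}+1}\left[Z(n)+\tilde Z(n)\right]\le2Z_{*}(n).
\]
Some state lies at or below the mean. This gives the second main result,
\begin{equation}
\frac{Z_{*}(E)}{e(E+1)}\le S(E)\le2Z_{*}(\lfloor E\rfloor).
\label{eq:mainS}
\end{equation}
This shows that random states of fixed excitation number are nearly the most
fragile pure states. As long as $N\le\eta$, a reference system can lower the
minimum at integer energy by at most the factor $2e(E+1)$.

\subsection{Decay of a Fock state}

We next look for exact minimizers of Eq.~(\ref{eq:QP}). Write $E=n+f$, with
$n$ an integer and $0\le f<1$. The natural candidate is
$p^{*}=(1-f)\delta_{n}+f\delta_{n+1}$, where $\delta_{n}$ is the distribution
concentrated at $n$. For $M=1$ and $f=0$ it describes the Fock state
$|n\rangle$.

Put $g(m)=\sum_{i}p_{i}^{*}Q_{im}$. From $Q(p-p^{*})\ge0$ we have
\[
Q(p)\ge2\sum_{m}p_{m}g(m)-Q(p^{*}).
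\]
So $p^{*}$ is optimal if the line through the values $g(n)$ and $g(n+1)$ has
nonpositive slope and lies nowhere above $g$, since then
$\sum_{m}p_{m}g(m)\ge Q(p^{*})$ for every admissible $p$. We call this the
line condition.

By Eq.~(\ref{eq:Qnm}),
\begin{align}
g(m)&=G^{-M}x^{m}\sum_{j}d_{j}\binom{m}{j},\label{eq:g}\\
d_{j}&=\frac{(w/x)^{2j}}{D_{j}}\sum_{i}p_{i}^{*}x^{i}\binom{i}{j}.\nonumber
\end{align}
When $d_{j}>0$, the ratio $d_{j+1}/d_{j}$ equals $w^{2}/[x^{2}(M+j)]$ times
the average of $i-j$ with the weights $p_{i}^{*}x^{i}\binom{i}{j}$. For $j=0$
this average is
\[
\nu=n+\frac{fx}{1-f+fx}\le E,
\]
and for $j\ge1$ it is at most $n\le\nu$. Thus
$d_{j+1}\le w^{2}\nu d_{j}/(Mx^{2})$ for all $j$.

Pascal's rule shows that $g(m+2)-2g(m+1)+g(m)$ equals
\[
\frac{x^{m}}{G^{M}}\sum_{j}\binom{m}{j}
\left[(1-x)^{2}d_{j}-2x(1-x)d_{j+1}+x^{2}d_{j+2}\right].
\]
Every bracket is nonnegative if
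\begin{equation}
2w^{2}\nu\le Mx(1-x).
\label{eq:range}
\end{equation}
Then $g$ is convex. Being bounded, it is also nonincreasing, so the line
condition holds. In the range (\ref{eq:range}) we therefore have exactly
\begin{align}
F(E)={}&(1-f)^{2}Z(n)+2f(1-f)Q_{n,n+1}\nonumber\\
&+f^{2}Z(n+1).
\label{eq:exact}
\end{align}

For $0<E<1$, condition (\ref{eq:range}) is also necessary. In that case
$d_{2}=0$, so if the condition fails, the second difference at $m=0$ is
negative. Adding a small multiple of $\delta_{0}-2\delta_{1}+\delta_{2}$ to
$p^{*}$ then lowers $Q$ at the same energy.

At $N=0$, Eq.~(\ref{eq:exact}) holds for all $E$ and agrees with
Ref.~\cite{Nair18}. For $\eta=1$, $M=1$ and $E<1$, the condition reads
$E\le(1+N)/(3N)$. This is the sharp form of the sufficient condition
$E\le(1+N)/(1+3N)$ of Ref.~\cite{Mishra23}.

Now fix $M$, $N$ and $\eta<1$, and let $E=n\to\infty$. Put
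$r=(x+w)^{2}<1$. The modulus $|z|$ is largest only at $z=\sqrt{r}$, so the
distribution of $z$ weighted by $|z|^{2n}$ concentrates at that point.
Consequently $Z(n)^{1/n}\to r$, and for fixed integers $a$ and $a'$,
\begin{equation}
Q_{n+a,n+a'}/Z(n)\to r^{(a+a')/2}.
\label{eq:ratio}
\end{equation}

In Eq.~(\ref{eq:QP}) it suffices to consider $p$ with $Q(p)\le Z(n)$. Since
$Q(p)\ge p_{m}^{2}Z(m)$, and $Z(n)\le r^{n-m}Z(m)$ for $m\le n$, such a
distribution obeys $p_{n-a}\le r^{a/2}$ for $a\ge0$. Let
$\Delta_{\ell}=\sum_{a>\ell}a\,r^{a/2}$. The energy constraint
$\sum_{a}a\,p_{n+a}\le0$ then gives
$\sum_{a}|a|\,p_{n+a}\le2\Delta_{0}$, and also
\[
\sum_{|a|>\ell}p_{n+a}\le\frac{2\Delta_{0}}{\ell},\qquad
\sum_{|a|\le\ell}a\,p_{n+a}\le\Delta_{\ell}.
\]
Keep only the terms of $Q(p)$ with $|a|,|a'|\le\ell$, and use
Eq.~(\ref{eq:ratio}) together with $r^{a/2}\ge1+\frac{a}{2}\ln r$. For large
fixed $\ell$ this yields
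\[
\liminf_{n\to\infty}\frac{F(n)}{Z(n)}
\ge\left(1-\frac{2\Delta_{0}}{\ell}
-\frac{\Delta_{\ell}}{2}|\ln r|\right)^{2}.
\]
Letting $\ell\to\infty$, we obtain
\begin{equation}
\frac{F(n)}{Z(n)}\to1,\qquad
-\frac{1}{n}\ln F(n)\to\Gamma\equiv-2\ln(x+w).
\label{eq:Fock}
\end{equation}
For $M=1$ we have $F(n)\le S(n)\le Z(n)$. The Fock state is thus
asymptotically the fastest to decay, prefactor included, whether or not a
reference is allowed.

Heating lowers $\Gamma$. To see this, write
$x+w=\cos(\theta_{2}-\theta_{1})$, with $\cos^{2}\theta_{1}=1/G$ and
$\cos^{2}\theta_{2}=\eta/G$, so that $\theta_{2}>\theta_{1}$. For $\eta<1$,
\[
2G\,\frac{\partial(\theta_{2}-\theta_{1})}{\partial G}
=\sqrt{\frac{\eta}{G-\eta}}-\sqrt{\frac{1}{G-1}}<0.
\]
Raising the temperature increases $G$ and leaves $\eta$ unchanged, whatever
the spectral density. In the Markovian case
\begin{align}
\Gamma&=2\ln\frac{\cosh[(\beta\omega_{b}+\gamma t)/4]}
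{\cosh[(\beta\omega_{b}-\gamma t)/4]}\nonumber\\
&=\gamma t\tanh(\beta\omega_{b}/4)+O(t^{2}).
\end{align}
The acceleration by temperature described in Ref.~\cite{Xiao12} is therefore
a property of the initial decay rate. At a fixed time and high excitation the
effect is reversed.

We can also decide when $F(n)=Z(n)$ holds exactly for large $n$. Here
$g(m)=Q_{nm}$. Suppose first that $x<r$. Adding a small multiple of
$\delta_{0}+n\delta_{n+1}-(n+1)\delta_{n}$ to $\delta_{n}$ preserves the
energy. Since $g(n+1)\le g(n)$, the first-order change of $Q$ is proportional
to
\[
g(0)+ng(n+1)-(n+1)g(n)\le G^{-M}x^{n}-Z(n).
\]
The right side is negative for large $n$, so $F(n)<Z(n)$.

Suppose next that $x>r$. By Eq.~(\ref{eq:g}) and Pascal's rule,
$g(m+1)/[xg(m)]-1$ is the average of
\[
\frac{d_{j+1}}{d_{j}}=\frac{w^{2}(n-j)}{x^{2}(M+j)}
\]
with the weights $d_{j}\binom{m}{j}$. This ratio is nonincreasing in $j$.
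Raising $m$ moves the weights to larger $j$, because
$\binom{m+1}{j}/\binom{m}{j}$ increases with $j$. Hence $\ln g$ is concave.
With $g(0)=G^{-M}x^{n}$ and $g(n)\le G^{-M}r^{n}$, concavity gives
\begin{equation}
g(n-a)\ge(x/r)^{a}g(n),\qquad0\le a\le n.
\label{eq:tail}
\end{equation}

The line condition now reads $g(n+a)/g(n)\ge1-c_{n}a$ for all $a\ge-n$, where
$c_{n}=1-g(n+1)/g(n)$ tends to $1-\sqrt{r}$. Choose $\ell$ such that
$\ell(1-\sqrt{r})>1$ and $(x/r)^{a}\ge1+a$ for all $a>\ell$. For large $n$
the condition holds in each of three ranges. For $a>\ell$ its right side is
negative. For $a<-\ell$ it follows from Eq.~(\ref{eq:tail}). For
$|a|\le\ell$ it is an identity at $a=0,1$, and otherwise it follows from
Eq.~(\ref{eq:ratio}) and the strict convexity of $r^{a/2}$.

In summary, for all sufficiently large $n$,
\begin{equation}
\begin{aligned}
F(n)&=Z(n)&&\text{if }x>(x+w)^{2},\\
F(n)&<Z(n)&&\text{if }x<(x+w)^{2}.
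\end{aligned}
\label{eq:threshold}
\end{equation}
Expanding Eq.~(\ref{eq:xw}) to first order in $\gamma t$, we find that at
short times the two cases are separated by the temperature at which
$\cosh(\beta\omega_{b}/2)=2$. Exact optimality holds on the colder side.

\subsection{High-temperature limit}

If $\gamma t\to0$ and $\nth\to\infty$ with $N>0$ fixed, then $\eta=1$ and only
the noise remains. This channel also describes continuous-variable
teleportation~\cite{Sharma22,Mishra23}. Now $x=1/G$ and $w=1-x$, so $r=1$ and
Eq.~(\ref{eq:Fock}) does not apply.

The identity $\sum_{m}D_{m}\binom{m}{j}y^{m}=D_{j}y^{j}(1-y)^{-M-j}$ and
Eq.~(\ref{eq:Qnm}) give
\[
\sum_{m}Q_{nm}D_{m}y^{m}
=\frac{1}{G^{M}(1-xy)^{M}}\left(x+\frac{w^{2}y}{1-xy}\right)^{n}.
\]
Evaluating this function and its derivative at $y=1$, we see that
$N^{M}Q_{nm}D_{m}$ is a probability distribution in $m$, with mean $n+M/N$.

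Take $h_{m}=D_{m}(L-m)_{+}$, with the integer
$L=\lfloor(M+2)E/M\rfloor+1$, and let $A=\sum_{m}D_{m}(L-m)_{+}^{2}$. Since
$2h_{n}h_{m}\le h_{n}^{2}D_{m}/D_{n}+h_{m}^{2}D_{n}/D_{m}$, we have
\[
Q(h)\le N^{-M}\sum_{m}h_{m}^{2}/D_{m}=N^{-M}A.
\]
Since $(L-m)_{+}\ge L-m$, every admissible $p$ satisfies
\[
\sum_{n,m}p_{n}Q_{nm}h_{m}\ge N^{-M}(L-E-M/N).
\]
For large $E$ the right side is positive, and the Cauchy-Schwarz inequality
for the form $Q$ bounds $Q(p)$ from below.

On the other hand, $\sum_{m}h_{m}=\binom{L+M}{M+1}$ and
$\sum_{m}mh_{m}=M\binom{L+M}{M+2}$. After normalization, $h$ has the mean
$M(L-1)/(M+2)\le E$ and is itself admissible. Together these facts give
\begin{equation}
\frac{(L-E-M/N)^{2}}{A}\le N^{M}F(E)\le A\binom{L+M}{M+1}^{-2}.
\end{equation}
As $E\to\infty$ we have $A\sim2L^{M+2}/(M+2)!$ and $L-E\sim2L/(M+2)$. The two
sides then agree, and
\begin{equation}
F(E)\sim\frac{2(M+1)!}{M+2}\left[\frac{M}{(M+2)NE}\right]^{M}.
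\label{eq:additive}
\end{equation}

For one oscillator, $F(E)\sim4/(9NE)$. This is $8/9$ of the asymptotic value
for the two-mode squeezed vacuum, whose survival probability is
$1/[1+(2E+1)N]$~\cite{Caves04}. The distribution $h$ and the number $8/9$ are
familiar from purity-bounded uncertainty
relations~\cite{Karelin98,Dodonov02}. Equation (\ref{eq:additive}) and the
state built from $h$ answer the question left open in Ref.~\cite{Mishra23} to
leading order at high energy.

\subsection{Decay of many oscillators}

Finally let $M\to\infty$ with $E=\varepsilon M$, $\varepsilon>0$. For $M\ge2$
the variable $\zeta$ has the density $(M-1)(1-|\zeta|^{2})^{M-2}/\pi$ on the
unit disk. At fixed $|\zeta|=s$, the modulus $|x+w\zeta|$ is largest for
$\zeta=s$. Laplace's method therefore shows that $-M^{-1}\ln Z$, taken at $E$
or at $\lfloor E\rfloor$, tends to
\[
R(x,w)=\ln G-\max_{0\le s<1}
\left[\ln(1-s^{2})+2\varepsilon\ln(x+ws)\right].
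\]
The bracket is strictly concave, and its maximum lies at
\begin{equation}
s=\frac{2\varepsilon w}
{x+\sqrt{x^{2}+4\varepsilon(1+\varepsilon)w^{2}}}.
\end{equation}
The prefactors in Eqs.~(\ref{eq:mainF}) and (\ref{eq:mainS}) grow only
linearly with $M$. We obtain the exact exponents
\begin{equation}
\begin{aligned}
-\lim_{M\to\infty}\frac{\ln F(\varepsilon M)}{M}&=R(x,w),\\
-\lim_{M\to\infty}\frac{\ln S(\varepsilon M)}{M}
&=\begin{cases}R(x,w), & N\le\eta,\\ R(w,x), & N>\eta.\end{cases}
\end{aligned}
\label{eq:rate}
\end{equation}

For $w>x$ and $s<1$ we have $w+xs>x+ws$, and hence $R(w,x)<R(x,w)$. An
entangled reference thus increases the decay exponent if and only if
$N>\eta$. This is precisely the interior of the region in which the bath
destroys all entanglement with the reference.

In the Markovian case the transition occurs at
\begin{equation}
t_{c}=\beta\omega_{b}/\gamma.
\end{equation}
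There $x=w$ and $s=\varepsilon/(1+\varepsilon)$. Differentiating the maximum
with respect to $x$ and $w$, we find that $R(x,w)-R(w,x)$ equals
$2\varepsilon(w-x)/[(1+2\varepsilon)x]$ to first order in $w-x$. By
Eq.~(\ref{eq:xw}), the time derivative of the pure-state exponent therefore
drops at $t_{c}$ by
\begin{equation}
\frac{\gamma\varepsilon}{1+2\varepsilon}\coth\frac{\beta\omega_{b}}{2},
\end{equation}
while the exponent with a reference stays smooth. Kinks in the survival
exponent of a given initial state are known as dynamical phase
transitions~\cite{Heyl13,Link20}. The present one occurs in the worst case
over all states, for oscillators that do not interact.

\section{conclusions}

We have determined the fastest decay process of oscillators in thermal baths.
The effective Hamiltonian (\ref{eq:Heff}) reduces the worst-case survival
probability to a moment of the random variable $x+w\zeta$, up to a factor
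linear in the energy [Eqs.~(\ref{eq:mainF}) and (\ref{eq:mainS})]. The factor
disappears in the range (\ref{eq:range}) and, with damping, at high
excitation [Eqs.~(\ref{eq:Fock}) and (\ref{eq:threshold})]. Without damping
the high-energy law is Eq.~(\ref{eq:additive}). For many oscillators the
exponents (\ref{eq:rate}) are exact, and they separate when the dynamics
becomes entanglement breaking.

These results concern identical oscillators with independent baths, observed
in the rotating frame. At intermediate energies beyond the range
(\ref{eq:range}) we have the two-sided bounds, but no closed form for the
exact minimizer.

\end{document}
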